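\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\tp{\mathrm{top}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title{M\"obius bands and the slice genus of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct knots of arbitrarily large topological slice genus whose $(2,1)$-cables have smooth slice genus at most one. It follows that no satellite operator of even winding number is a quasi-isometric embedding of the knot concordance group. This holds in the smooth and the topological category, and for both of the metrics studied by Cochran and Harvey.
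\end{abstract}

\maketitle

\section{Introduction}

The Seifert genus of a knot can be read off from that of any of its cables. For instance, Schubert's formula \cite{Schubert} gives $g(K_{p,1})=p\,g(K)$. One half of this equality survives in dimension four, since parallel copies of a slice surface show that $g_4(K_{p,1})\leq p\,g_4(K)$. In this paper we show that, for $p=2$, there is no inequality of any kind in the other direction.

We write $K_{p,q}$ for the cable of $K$ that runs $p$ times along the $0$-framed longitude and $q$ times along the meridian. The smooth slice genus is denoted $g_4$, and the locally flat slice genus is denoted $g_4^{\tp}$.

\begin{Theorem}
\label{thm:main}
For every $n\geq 1$ there is an algebraically slice knot $K_n\subset S^3$ with
\[ g_4\big((K_n)_{2,1}\big)\leq 1 \qquad \text{and} \qquad g_4^{\tp}(K_n)\geq n. \]
\end{Theorem}

\noindent The knots $K_n$ are also far from slice when distance is measured by the size of the ambient $4$-manifold.

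\begin{Theorem}
\label{thm:H}
Let $X$ be a compact, connected, oriented topological $4$-manifold with $\partial X=S^3$ and $H_1(X;\Z)=0$. If $K_n$ bounds a locally flat disk in $X$ that is trivial in $H_2(X,\partial X;\Z)$, then $b_2(X)\geq 2n$.
\end{Theorem}

These results answer a question about the large-scale geometry of concordance. Cochran and Harvey \cite{CH} consider two distance functions on the concordance group: the \emph{slice metric}, which comes from $g_4$, and the \emph{homology metric}, which comes from the second homology of a $4$-manifold in which a knot bounds a null-homologous disk. They prove that satellite operators of winding number $0$ are bounded, that those of winding number $\pm1$ are quasi-isometries, and that operators with the same winding number lie a bounded distance apart. Their work leaves open whether the remaining operators, or equivalently the cabling maps $K\mapsto K_{p,1}$ with $p\geq2$, are quasi-isometric embeddings. The answer is no for every even $p$.

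\begin{Corollary}
\label{cor:qi}
Let $P$ be a pattern of even winding number. Equip the smooth or the topological concordance group with the slice metric or the homology metric. Then $K\mapsto P(K)$ sends the unbounded set $\{K_n\}$ to a bounded set. In particular, it is not a quasi-isometric embedding.
\end{Corollary}

Earlier results pointed the other way, because the standard genus bounds persist under cabling. The Levine--Tristram signatures satisfy $\sigma_{K_{2,1}}(\omega)=\sigma_K(\omega^2)$ \cite{LitherlandSig}. For the Ozsv\'ath--Szab\'o invariant $\tau$ \cite{OS}, Hedden \cite{Hedden} proved that $2\tau(K)\leq\tau(K_{2,1})\leq 2\tau(K)+1$. Cochran, Franklin, Hedden and Horn \cite{CFHH} showed that if $K_{p,1}$ is slice, then $K$ is slice in a $\Z[1/p]$-homology ball. Even for the figure-eight knot, which is rationally slice, the $(2,1)$-cable is not smoothly slice, by Dai, Kang, Mallick, Park and Stoffregen \cite{DKMPS}. Feller, Miller and Pinz\'on-Caicedo \cite{FMP} found that cables can have unexpectedly small topological slice genus, but their upper bound is never smaller than the slice genus of the companion.

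The closest precedent for our examples is Miller's construction of amphichiral knots with large slice genus \cite{Miller}, which builds on work of Livingston \cite{Livingston}. From these papers we take the idea of tying a knot and its mirror image along two curves exchanged by a symmetry, and of detecting the result with Casson--Gordon signatures. Kawauchi's proof that strongly negative amphichiral knots are rationally slice \cite{Kawauchi} also uses an orientation-reversing involution, but it produces surfaces in a rational homology ball and not in $B^4$. Our symmetry is different. It is the reflection across a M\"obius band $M\subset S^3$, and it is defined only near $M$. A knot $S$ preserved by this reflection is slice, for the same reason that the symmetric unions of Kinoshita and Terasaka \cite{KT} are. We take $K_n$ to be a band sum of such a knot with the core of $M$. The $(2,1)$-cable of the core can be pushed across $M$ and out of the way, which gives the upper bound. The core itself changes the double branched cover, so that the reflection lifts to a map of order four, and this gives the lower bound.

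The method is specific to even winding numbers, and we make no claim about odd ones. We also do not decide whether a non-slice knot in $S^3$ can have a slice $(2,1)$-cable. Replacing the bound $1$ in Theorem \ref{thm:main} by $0$ would settle that question.

\vspace{.4cm}
\noindent\textbf{Organization.} Section \ref{sec:background} collects what we need about the two metrics and about Casson--Gordon signatures. In Section \ref{sec:def} we define the knots $K(S)$ associated to a M\"obius band, and in Section \ref{sec:cable} we build a genus one surface for the $(2,1)$-cable of any such knot. In Section \ref{sec:CG} we choose $S$ so that all the relevant Casson--Gordon signatures of $K(S)$ are large, and we prove Theorems \ref{thm:main} and \ref{thm:H}. Corollary \ref{cor:qi} is proved in Section \ref{sec:cor}. Knots, surfaces and $4$-manifolds are oriented, apart from the M\"obius band, and homology has integer coefficients unless others are shown.

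\section{An overview of the two metrics and of Casson--Gordon signatures}
\label{sec:background}

\subsection{The slice and homology metrics}
Work in either the smooth or the topological locally flat category. Following \cite{CH}, let $\|K\|_s$ be the slice genus of $K$, and let
\[ \|K\|_H=\min_X\ \tfrac12\big(b_2(X)+|\sign X|\big). \]
Here $X$ ranges over compact, simply connected $4$-manifolds with boundary $S^3$ in which $K$ bounds a disk that is trivial in $H_2(X,\partial X)$. The distance from $K$ to $J$ is the norm of $K\#-J$. (In the smooth category the homology metric is a priori only a pseudometric, which does not matter here.) A map $f$ is a \emph{quasi-isometric embedding} if there are constants $A\geq1$ and $B\geq 0$ such that
\[ A^{-1}d(x,y)-B\leq d(f(x),f(y))\leq A\,d(x,y)+B \]
for all $x$ and $y$. We include a proof of the following standard comparison.

\begin{lemma}
\label{lem:compare}
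In either category, if $K$ bounds a surface of genus $g$ in $B^4$, then it bounds a null-homologous disk in a simply connected $X$ with $b_2(X)=2g$ and $\sign X=0$. In particular, $\|K\|_H\leq\|K\|_s$.
\end{lemma}

\begin{proof}
Let $F$ be the surface. It has a normal bundle (see \cite[Section 9.3]{FQ} in the locally flat case), which we trivialize so that push-offs of curves on $F$ are null-homologous in $B^4\setminus F$. Choose disjoint curves $a_1,\dots,a_g$ on $F$ whose union does not separate $F$. The trivialization identifies a neighborhood of $a_i$ in $(B^4,F)$ with $(S^1\times D^3,S^1\times D^1)$. Replace each of these by $(D^2\times S^2,D^2\times S^0)$. The result is a disk $\Delta$ in a simply connected manifold $X$ with $b_2(X)=2g$.

Let $\alpha_i$ be the class of $\{0\}\times S^2$. Let $\beta_i$ be the class of a disk $D^2\times\{\mathrm{pt}\}$ bounded by the push-off of $a_i$, capped off by a $2$-chain in the exterior of $F$. Then $\alpha_i\cdot\alpha_j=0$ and $\alpha_i\cdot \beta_j=\pm\delta_{ij}$, so these classes form a basis for $H_2(X)$ and the signature vanishes. The disk $\Delta$ misses the cycle $\beta_i$, and it meets $\{0\}\times S^2$ in two points of opposite sign. Hence $[\Delta]=0$.
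\end{proof}

\subsection{Casson--Gordon signatures}
Let $\Sigma(K)$ be the double branched cover of $K$. The covering involution acts on $H_1(\Sigma(K))$ as $-1$. Let $Y_2(K)$ be the double cyclic cover of the $0$-surgery on $K$. Then $H_1(Y_2(K))=H_1(\Sigma(K))\oplus\Z$, where the second summand is generated by the lift of the square of a meridian. A character $\chi\colon H_1(\Sigma(K))\to\Z_d$ therefore gives a homomorphism
\[ \chi\times\mathrm{id}\colon H_1(Y_2(K))\to\Z_d\times\Z . \]
Sending the generators of the two factors to $e^{2\pi i/d}$ and $s$ defines twisted coefficients in $\C(s)$.

Casson and Gordon \cite{CG} associate to $(K,\chi)$ a rational Witt class over $\C(s)$. We write $\sigma(K,\chi)$ for the average of the one-sided limits of its signature function at $s=1$. Suppose that $Y_2(K)$ bounds a compact topological $4$-manifold $W$, and that $\chi\times\mathrm{id}$ extends over $W$, possibly after $\Z_d$ is included in a larger cyclic group. By definition, the Witt class is then the difference of the twisted and the untwisted intersection forms of $W$. Consequently
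\begin{equation}
\label{eqn:CG}
|\sigma(K,\chi)|\leq\dim_{\C(s)}H_2(W;\C(s))+b_2(W).
\end{equation}

Let $R$ be a knot, and let $\eta$ be the boundary of a disk that meets $R$ transversely in its interior. Tying the strands that pass through the disk into a knot $A$, with the $0$-framing, produces a satellite knot $R(\eta;A)$. Assume that $\lk(\eta,R)=0$. Then $R(\eta;A)$ and $R$ have a common Seifert form. Moreover, $\Sigma(R(\eta;A))$ is obtained from $\Sigma(R)$ by replacing neighborhoods of the two lifts of $\eta$ with copies of the exterior of $A$. This identifies the first homology groups of the two covers, compatibly with the classes of curves in their common part. The two lifts of $\eta$ represent opposite classes, which we call $\pm\widetilde\eta$.

\begin{theorem}[Litherland {\cite[Theorem 2]{LitherlandSat}}]
\label{thm:Lith}
Suppose that $\lk(\eta,R)=0$, let $\chi\colon H_1(\Sigma(R))\to\Z_3$ be a character, and let $\omega=e^{2\pi i/3}$. Then
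\[ \sigma(R(\eta;A),\chi)=\sigma(R,\chi)+2\sigma_A\big(\omega^{\chi(\widetilde\eta)}\big), \]
where $\sigma_A$ is the Levine--Tristram signature of $A$ and $\sigma_A(1)=0$.
\end{theorem}

\section{Definition and properties of $K(S)$}
\label{sec:def}

Let $M\subset S^3$ be a M\"obius band whose core $m$ is unknotted and whose boundary is the $(2,1)$-cable of $m$. Note that $\partial M$ is also unknotted. Identify a thickening of $M$ with
\[ T=\big(\R\times[-2,2]\times[-2,2]\big)\big/\big((\theta,x,y)\sim(\theta+1,-x,-y)\big), \]
in such a way that $M=\{x=0\}$ and $m=\{x=y=0\}$. The formula
\[ \rho(\theta,x,y)=(\theta,-x,y) \]
defines an orientation-reversing involution of $T$ with fixed set $M$. It acts freely on the open solid torus
\[ V=\{1<|x|<2,\ |y|<2\}, \]
and it acts by a half turn on the core circle
\[ C=\{|x|=\tfrac32,\ y=0\} \]
of $V$. Rotating the $(x,y)$-plane carries $C$, in the complement of $m$, to the curve $\{x=0,\ |y|=\frac32\}$. This curve is a $(2,1)$-cable of $m$, so
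\begin{equation}
\label{eqn:lkC}
\lk(C,m)=\pm1 .
\end{equation}

Let $\delta$ be the rectangle $\{\theta=0,\ |x|\leq\frac74,\ \frac12\leq y\leq1\}$, with its corners rounded symmetrically, and let $U_0=\partial\delta$. The rectangle is $\rho$-invariant and misses both $m$ and $C$. The unknot $U_0$ meets $V$ in two arcs, which $\rho$ exchanges. The rest of $U_0$ consists of the two segments
\begin{equation}
\label{eqn:segments}
\{\theta=0,\ |x|\leq1,\ y=\tfrac12\}\qquad\text{and}\qquad\{\theta=0,\ |x|\leq1,\ y=1\}.
\end{equation}
Fix a band $b\subset T\cap\{|x|<1\}$ that joins $U_0$ to $m$ and meets $\delta\cup m$ only along its two ends. Orient $U_0$ and $m$ compatibly with $b$.

\begin{definition}
A knot $S$ in the interior of $T$ is \emph{admissible} if
\begin{enumerate}
\item $\rho(S)=S$,
\item $S\setminus V=U_0\setminus V$, and
\item $\lk(S,m)=0$.
\end{enumerate}
For an admissible knot $S$, let $K(S)$ be the band sum of $S$ and $m$ along $b$.
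\end{definition}

\noindent The knot $U_0$ is admissible. Shrinking $\delta\cup b$ shows that $K(U_0)$ is isotopic to $m$, and so is unknotted. For every admissible $S$ we have $K(S)\cap V=S\cap V$. The involution $\rho$ has exactly two fixed points on $S$, so it acts on $S$ as a reflection and $S/\rho$ is an arc.

Fix a collar $S^3\times[0,3]\subset B^4$, with coordinate $h$ on the second factor and with $\partial B^4=\{h=0\}$.

\begin{lemma}
\label{lem:spin}
If $S$ is admissible, then
\[ \Delta_S=\big\{(\theta,x,y,h)\ \big|\ (\theta,\sqrt{x^2+h^2},\,y)\in S\big\} \]
is a smooth slice disk for $S$. It is contained in $\mathrm{int}(T)\times[0,2)$.
\end{lemma}

\begin{proof}
The defining condition is invariant under $(\theta,x,y)\mapsto(\theta+1,-x,-y)$, because $\rho(S)=S$. Where $x^2+h^2>0$, the set $\Delta_S$ is swept out by rotating $S$ in the $(x,h)$-plane, so it is a smooth surface. Where $x^2+h^2\leq 1$, it consists of two flat half-disks, by \eqref{eqn:segments}. Its boundary is $S$. Finally, $\Delta_S$ maps onto the arc $S/\rho$. The preimage of each interior point is a semicircle, and the preimage of each endpoint is a point. Hence $\Delta_S$ is a disk.
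\end{proof}

\section{A genus one surface for the $(2,1)$-cable}
\label{sec:cable}

The goal of this section is the following bound, which does not depend on how complicated $S$ is.

\begin{proposition}
\label{prop:upper}
If $S$ is admissible, then $g_4(K(S)_{2,1})\leq1$.
\end{proposition}

\noindent We use the curve $\{x=0,\ |y|=\frac14\}$ as a model for the cable $m_{2,1}$. It lies in a tubular neighborhood of $m$ that is disjoint from $S$.

\begin{lemma}
\label{lem:G}
The knot $m_{2,1}$ bounds a smooth genus one surface $G\subset B^4$ that is disjoint from $\Delta_S$.
\end{lemma}

\begin{proof}
We first construct a disk $D$ bounded by $m_{2,1}$. Push the part of $M$ outside $m_{2,1}$ into the collar, to obtain the annulus
\[ \big\{x=0,\ \tfrac14\leq|y|\leq2,\ h=\tfrac12(|y|-\tfrac14)\big\}. \]
It runs from $m_{2,1}$ to $\partial M\times\{\frac78\}$. Continue it by $\partial M\times[\frac78,3]$, cap it off with a disk bounded by the unknot $\partial M$ in $S^3\times\{3\}$, and smooth the corners. This is $D$.

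The last two pieces miss $\Delta_S$, since $\partial M\subset\partial T$ and $\Delta_S\subset\mathrm{int}(T)\times[0,2)$. A point $(\theta,0,y,h)$ of the first piece lies on $\Delta_S$ if and only if $(\theta,h,y)\in S$. Since $h<1$ there, \eqref{eqn:segments} shows that this happens at exactly two points, one over each point of $S\cap M$. Near each of them, $\Delta_S$ is a plane on which $\theta$ and $y$ are constant, while $D$ is a graph over the $(\theta,y)$-plane. So the intersections are transverse. Their signs are opposite, because
\[ D\cdot\Delta_S=\lk(m_{2,1},S)=2\lk(m,S)=0. \]

Join the two points by an embedded arc in the interior of $\Delta_S$. Remove small disks around them from $D$, and glue in the normal circle bundle of $\Delta_S$ restricted to the arc. The resulting surface $G$ is orientable, has genus one, and misses $\Delta_S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
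Write $K=K(S)$. Let $S'$ and $m'$ be the $0$-framed push-offs of $S$ and $m$. After an isotopy of the framings, we may assume that near the ends of $b$ both push-offs are taken in the same direction normal to $b$. Then a parallel copy $b'$ of $b$ joins $S'$ to $m'$, and the band sum along $b'$ is a push-off $K'$ of $K$. It is the $0$-framed push-off, since
\[ \lk(K,K')=\lk(S\cup m,\,S'\cup m')=2\lk(S,m)=0. \]
Now insert one positive half twist between $m$ and $m'$, away from the bands. This turns $m\cup m'$ into $m_{2,1}$, and it turns $K\cup K'$ into $K_{2,1}$. Thus $K_{2,1}$ is obtained from the link $S\cup S'\cup m_{2,1}$ by two oriented band moves.

Let $\Delta_S'$ be a parallel copy of $\Delta_S$, chosen so close to it that it misses $G$. Its boundary is $S'$. The link $S\cup S'\cup m_{2,1}$ then bounds the disjoint union $\Delta_S\sqcup\Delta_S'\sqcup G$. Attaching the two bands in an outer collar gives a connected oriented surface with boundary $K_{2,1}$ and Euler characteristic
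\[ 1+1-1-2=-1. \]
This surface has genus one.
\end{proof}

\section{Computation of Casson--Gordon signatures for $K(S)$}
\label{sec:CG}

\subsection{The obstruction}
The next proposition is a version, for null-homologous disks, of Gilmer's bound on the slice genus \cite{Gilmer}; see also Conway and Nagel \cite{CN}. The argument is that of Casson and Gordon \cite{CG}, and we give it in the form we need. For a finite abelian group $A$, let $r(A)=\dim_{\F_3}(A\otimes\F_3)$. This quantity is subadditive under extensions.

\begin{proposition}
\label{prop:obstruction}
Let $X$ be a compact, connected, oriented topological $4$-manifold with $\partial X=S^3$ and $H_1(X)=0$, and let $\beta=b_2(X)$. Suppose that $K$ bounds a locally flat null-homologous disk in $X$, and that $r(H_1(\Sigma(K)))>2\beta$. Then there is a non-zero character $\chi\colon H_1(\Sigma(K))\to\Z_3$ with
\[ |\sigma(K,\chi)|\leq4\beta. \]
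\end{proposition}

\begin{proof}
Let $W$ be the exterior of the disk. Since the disk is null-homologous, $H_1(W)\cong\Z$ is generated by a meridian and $\partial W$ is the $0$-surgery on $K$. The Euler characteristic of $W$ is $\beta$. Let $W_2$ and $W_\infty$ be its double and infinite cyclic covers. Let $X_2$ be the double cover of $X$ branched along the disk, so that $X_2$ is the union of $W_2$ and a $2$-handle. Write $\Sigma=\Sigma(K)=\partial X_2$.

\emph{Step 1: Betti numbers.} For any prime $p$, the Milnor exact sequence of $W_\infty\to W$ shows that $t-1$ acts surjectively on the finitely generated $\F_p[t^{\pm1}]$-module $H_1(W_\infty;\F_p)$. In particular, this module is torsion. For $p=2$, the element $t^2-1=(t-1)^2$ also acts surjectively. Hence $H_1(W_2;\F_2)\cong\F_2$ and $H_1(X_2;\F_2)=0$. It follows that $H_1(X_2)$ is finite and that $b_1(W_2)=1$. The boundaries of $W_2$ and $X_2$ are connected and carry their rational first homology, so by duality $b_3(W_2)=b_3(X_2)=0$. Counting Euler characteristics gives
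\[ b_2(W_2)=b_2(X_2)=2\beta. \]

\emph{Step 2: extending a character.} Let $I$ and $J$ be the image and the kernel of $H_1(\Sigma)\to H_1(X_2)$. Let $E\subset\Hom(H_1(\Sigma),\Q/\Z)$ be the group of characters that extend over $H_1(X_2)$. Then $E=\Hom(I,\Q/\Z)\cong I$.

The group $J$ is the image of $H_2(X_2,\Sigma)$ under the boundary map. Let $J_0\subset J$ be the image of the torsion subgroup. Then $J/J_0$ is generated by $2\beta$ elements. Poincar\'e duality and the universal coefficient theorem identify the boundary map on the torsion subgroup with the restriction
\[ \Hom(H_1(X_2),\Q/\Z)\to\Hom(H_1(\Sigma),\Q/\Z), \]
so $J_0\cong E$. Therefore
\[ r(H_1(\Sigma))\leq r(I)+r(J/J_0)+r(J_0)\leq 2r(E)+2\beta. \]
By hypothesis $r(E)>0$, so $E$ contains a character $\chi$ of order three. Taking the $3$-primary part of an extension, we may extend $\chi$ to a homomorphism from $H_1(X_2)$ to $\Gamma=\Z_{3^a}$ for some $a$. Together with the homomorphism that classifies $W_\infty\to W_2$, this gives a map $H_1(W_2)\to\Gamma\times\Z$ extending $\chi\times\mathrm{id}$.

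\emph{Step 3: twisted homology.} By Step 1, $H_1(W_2;\F_3(s))=0$. The $\Gamma$-module $\F_3[\Gamma]$ has a filtration with trivial quotients, so $H_1(W_2;\F_3(s)[\Gamma])=0$ as well. The chain complex of $W_2$ with coefficients in $\Z[s^{\pm1}][\Gamma]$ is homotopy equivalent to a finite free complex over $\Z[s^{\pm1}]$. The ranks of its boundary maps over $\Q(s)$ are at least their ranks over $\F_3(s)$. Thus $H_1(W_2;\Q(s)[\Gamma])=0$. Our twisted coefficient system $\C(s)$ is a summand of $\C(s)[\Gamma]$, so $H_1(W_2;\C(s))=0$.

The twisted $H_0$ vanishes for both $W_2$ and $\partial W_2$, because the map to $\Z$ is non-trivial on each. So $H_1(W_2,\partial W_2;\C(s))=0$, and by duality $H_3(W_2;\C(s))=0$. Hence $\dim H_2(W_2;\C(s))$ equals the Euler characteristic $2\beta$ of $W_2$. The result now follows from \eqref{eqn:CG}.
\end{proof}

\subsection{Lifting the reflection}
Fix $k\geq1$. Choose a ball $B\subset V\setminus C$ that is disjoint from $\rho(B)$ and meets $U_0$ in an unknotted arc. Tie $k$ right-handed trefoils in this arc, and replace the arc in $\rho(B)$ by the image of the result under $\rho$. This gives an admissible knot $S_0$. Set
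\[ R=K(S_0). \]
Since $K(U_0)$ is unknotted, $R$ is the connected sum of $k$ right-handed and $k$ left-handed trefoils. In particular $R$ is slice, and $H_1(\Sigma(R))\cong\Z_3^{2k}$.

Let $\widetilde V$ and $\widetilde B$ be the preimages of $V$ and $B$ in $\Sigma(R)$, and let $\iota$ be the covering involution.

\begin{lemma}
\label{lem:lift}
The restriction of $\rho$ to $V$ lifts to a homeomorphism $\widetilde\rho$ of $\widetilde V$ with $\widetilde\rho^{\,2}=\iota$.
\end{lemma}

\begin{proof}
The set $R\cap V=S_0\cap V$ is $\rho$-invariant. Over its complement, the cover is classified by the homomorphism $H_1(V\setminus R)\to\Z_2$ given by linking number with $R$. The group $H_1(V\setminus R)$ is generated by $C$ and by meridians of $R$. Since $\rho$ preserves $C$ and sends meridians to meridians, it preserves this homomorphism. So it has a lift $\widetilde\rho$, and $\widetilde\rho^{\,2}$ is either the identity or $\iota$.

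The disk $\delta$ and the balls $B$ and $\rho(B)$ all miss $C$, so $\lk(C,S_0)=0$. By \eqref{eqn:lkC}, it follows that $\lk(C,R)=\pm1$. The preimage of $C$ is therefore a single circle. A lift of a half turn of a circle to its connected double cover has order four, so $\widetilde\rho^{\,2}$ is not the identity.
\end{proof}

The space $\widetilde B$ is the punctured double branched cover of a sum of $k$ trefoils. Let $u_1,\dots,u_k$ be a basis for $H_1(\widetilde B)\cong\Z_3^k$. Regard these as classes in $H_1(\widetilde V)$, and put $v_i=\widetilde\rho_*u_i$. The $v_i$ come from a basis for the homology of the preimage of $\rho(B)$. Hence the images of the $u_i$ and $v_i$ together form a basis for $H_1(\Sigma(R))$. Since $\iota$ acts as $-1$ on $H_1(\widetilde B)$, Lemma \ref{lem:lift} gives $\widetilde\rho_*v_i=-u_i$. For $1\leq i\leq k$, set
\[ y_{2i-1}=u_i,\qquad y_{2i}=u_i+v_i, \]
so that
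\[ \widetilde\rho_*y_{2i-1}=v_i,\qquad \widetilde\rho_*y_{2i}=v_i-u_i. \]

\begin{lemma}
\label{lem:unbalanced}
For every non-zero character $\chi\colon H_1(\Sigma(R))\to\Z_3$, there is an index $j$ such that exactly one of $\chi(y_j)$ and $\chi(\widetilde\rho_*y_j)$ is zero.
\end{lemma}

\begin{proof}
Choose $i$ such that $c=\chi(u_i)$ and $c'=\chi(v_i)$ are not both zero. If one of them is zero, take $j=2i-1$. Otherwise $c'=\pm c\neq0$, so exactly one of $c+c'$ and $c'-c$ is zero, and we take $j=2i$.
\end{proof}

\begin{lemma}
\label{lem:disks}
There are embedded disks $D_1,\dots,D_{2k}\subset V$, transverse to $R$ and with boundaries $\eta_j$ disjoint from $R$, such that:
\begin{enumerate}
\item the $4k$ disks $D_j$ and $\rho(D_j)$ are pairwise disjoint;
\item $\lk(\eta_j,R)=\lk(\rho(\eta_j),R)=0$;
\item one lift of $\eta_j$ represents $y_j$ in $H_1(\widetilde V)$.
\end{enumerate}
\end{lemma}

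\begin{proof}
The Alexander module of a knot surjects onto the homology of its double branched cover. So $u_i$ is represented by a lift of a loop in $B\setminus R$ that has linking number zero with $R$. The same holds for $v_i$ and $\rho(B)$. Join these loops to a basepoint in $V\setminus R$, and fix a lift of the basepoint. The two lifts of each loop represent opposite classes, so after inverting some of the loops we may assume that their based lifts represent $u_i$ and $v_i$. Taking products, we find that each $y_j$ is represented by a lift of a loop $\gamma_j$ in $V\setminus R$ that is null-homotopic in $V$ and has $\lk(\gamma_j,R)=0$.

Being null-homotopic in $V$, the loop $\gamma_j$ is a product of conjugates of meridians of $R$ and their inverses. Represent the conjugating paths by a tree that joins a central point to some points of $R\cap V$ and is otherwise disjoint from $R$. Since $\rho$ acts freely on $V$, general position in the $3$-manifold $V/\rho$ lets us assume that all of these trees, together with their images under $\rho$, are embedded and pairwise disjoint. Thicken the $j$th tree to a disk $D_j$ made of a small central disk, small meridional disks of $R$, and thin bands joining them. Put a half twist in a band where the sign of the meridian requires it. Then $\eta_j=\partial D_j$ is freely homotopic to $\gamma_j$ in $V\setminus R$. This gives (1), (3) and the first half of (2).

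Finally, $\rho$ reverses the orientation of $S_0$ and that of $V$. So the algebraic intersection numbers of $D_j$ and $\rho(D_j)$ with $R$ agree up to sign, and both are zero.
\end{proof}

\subsection{The knots}
Choose an integer
\[ N>4k+\max_\chi|\sigma(R,\chi)|, \]
where $\chi$ ranges over the finitely many characters $H_1(\Sigma(R))\to\Z_3$. Let $A_j$ be the connected sum of $2^jN$ left-handed trefoils, so that $\sigma_{A_j}(\omega^{\pm1})=2^{j+1}N$ for $\omega=e^{2\pi i/3}$.

Take thin ball neighborhoods $B_j\subset V$ of the disks $D_j$, with all of the $B_j$ and $\rho(B_j)$ pairwise disjoint. In $B_j$, tie the strands of $S_0$ that pass through $D_j$ into the knot $A_j$. In $\rho(B_j)$, replace the strands of $S_0$ by the image of the result under $\rho$. Call the new knot $S$. It is $\rho$-invariant, and it agrees with $S_0$ outside a collection of balls in $V$. These balls miss $m$, so $\lk(S,m)=0$ and $S$ is admissible.

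Since $\rho$ reverses orientation, the modification in $\rho(B_j)$ ties in a mirror image of $A_j$. Thus $K(S)$ is obtained from $R$ by $4k$ satellite operations of winding number zero, using $A_j$ along $\eta_j$ and a mirror image of $A_j$ along $\rho(\eta_j)$. In particular, $K(S)$ is algebraically slice, and $H_1(\Sigma(K(S)))$ is identified with $H_1(\Sigma(R))\cong\Z_3^{2k}$.

\begin{proposition}
\label{prop:large}
For every non-zero character $\chi\colon H_1(\Sigma(K(S)))\to\Z_3$, we have $|\sigma(K(S),\chi)|>4k$.
\end{proposition}

\begin{proof}
In $H_1(\Sigma(R))$, the lifts of $\eta_j$ represent $\pm y_j$, and the lifts of $\rho(\eta_j)$ represent $\pm\widetilde\rho_*y_j$. For $c\in\Z_3$, let $[c]$ be $0$ if $c=0$ and $1$ otherwise, and put
\[ e_j=[\chi(y_j)]-[\chi(\widetilde\rho_*y_j)]\in\{-1,0,1\}. \]
Mirroring a knot changes the sign of its signatures. Applying Theorem \ref{thm:Lith} once for each of the $4k$ curves, we obtain
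\[ \sigma(K(S),\chi)=\sigma(R,\chi)+4N\sum_{j=1}^{2k}2^je_j. \]
By Lemma \ref{lem:unbalanced}, some $e_j$ is non-zero. The last non-zero term of the sum is larger in absolute value than all earlier terms combined, so the sum is a non-zero integer. The claim follows from the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:H}]
Let $K_n$ be the knot $K(S)$ constructed above with $k=2n$. It is algebraically slice, and $g_4((K_n)_{2,1})\leq1$ by Proposition \ref{prop:upper}.

Let $X$ be as in Theorem \ref{thm:H}, and suppose that $b_2(X)<k$. Then $r(H_1(\Sigma(K_n)))=2k>2b_2(X)$. By Proposition \ref{prop:obstruction}, there is a non-zero character $\chi$ with $|\sigma(K_n,\chi)|\leq4b_2(X)<4k$. This contradicts Proposition \ref{prop:large}. Hence $b_2(X)\geq2n$, which is Theorem \ref{thm:H}. Lemma \ref{lem:compare} now gives $g_4^{\tp}(K_n)\geq n$, completing the proof of Theorem \ref{thm:main}.
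\end{proof}

\begin{remark}
The knot $S$ is slice, although the same knots $A_j$ are tied into it. The difference lies in Lemma \ref{lem:lift}. The circle $C$ has even linking number with $S$, so in the double branched cover of $S$ the lift of $\rho$ is an involution. For a character that is invariant under this involution, the contributions of $A_j$ and its mirror image cancel. Band summing with $m$ makes the linking number odd, and then no non-zero character is invariant, even up to sign.
\end{remark}

\section{Proof of Corollary \ref{cor:qi}}
\label{sec:cor}

There are four norms to consider. By Lemma \ref{lem:compare}, each of them is at most the smooth slice genus and at least the topological homology norm. Theorem \ref{thm:H} shows that the latter is at least $n$ on $K_n$, so $\{K_n\}$ is unbounded in all four metrics. It remains to bound $g_4(P(K_n))$ independently of $n$.

Reversing the orientation of $P$ does not change the slice genus of $P(K_n)$, so we may assume that the winding number is $2\ell$ with $\ell\geq0$. If $\ell>0$, let $P'$ be the $(\ell,1)$-cable of the $(2,1)$-cable pattern. Then $P'(K)=(K_{2,1})_{\ell,1}$ for every knot $K$. Take $\ell$ parallel copies of a slice surface for $(K_n)_{2,1}$ and join them by $\ell-1$ half-twisted bands. By Theorem \ref{thm:main}, this shows that
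\[ g_4(P'(K_n))\leq\ell. \]
If $\ell=0$, let $P'$ be an unknot contained in a ball in the solid torus, for which the same inequality holds.

The patterns $P$ and $P'$ are homologous in $S^1\times D^2$, so they cobound a smooth, connected, oriented surface in $S^1\times D^2\times[0,1]$. Let $c$ be its genus. As in \cite{CH}, we embed the solid torus as a $0$-framed neighborhood of $K_n$, which turns this surface into a cobordism of genus $c$ from $P(K_n)$ to $P'(K_n)$. Therefore
\[ g_4(P(K_n))\leq\ell+c \]
for all $n$, and the set $\{P(K_n)\}$ is bounded in all four metrics. A quasi-isometric embedding sends unbounded sets to unbounded sets, so $K\mapsto P(K)$ is not one. \qed

\end{document}
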